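\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\newtheorem{thrm}{Theorem}[section]
\newtheorem{lmm}[thrm]{Lemma}
\newtheorem{prpstn}[thrm]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Gn}{\mathcal{G}_\delta^{\vec{n}}}
\newcommand{\Dn}{\mathcal{D}_\delta^{\vec{n}}}
\newcommand{\Hn}{\mathcal{H}_{\vec{n}}}
\newcommand{\lam}{\lambda_\delta^{\vec{n}}}

\begin{document}

\title[Coercivity of nonlocal gradient operators]{A short proof of coercivity for nonlocal gradient operators with a half-ball interaction neighborhood}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Nonlocal gradient operators replace differentiation by a weighted average of differences over an interaction neighborhood. Lee and Du proved that when this neighborhood is a half ball, the Fourier symbol is bounded away from zero at all nonzero integer frequencies, uniformly in the orientation of the half ball and in its radius, as the radius tends to zero. We give a proof that consists of one integration by parts on a circle and one estimate of the resulting integral. It treats all frequencies at once and uses no limiting argument. It also yields an explicit constant that does not depend on the kernel, and it carries over to higher dimensions. As applications, we obtain Poincar\'e inequalities and an error estimate for the nonlocal Stokes equation that are uniform in the kernel.
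\end{abstract}

\maketitle

\section*{Introduction}

Continuum models built from integral operators are used to describe phenomena, such as fracture, in which the unknown fields need not be differentiable. Silling's peridynamics \cite{s00} is a leading example, and many others are surveyed in \cite{du19}. A convenient way to obtain such a model is to substitute a nonlocal gradient for the gradient in a classical energy. Whether the resulting energy is coercive is a delicate matter, because the Fourier symbol of a nonlocal gradient may vanish at nonzero frequencies or decay at infinity.

For radial kernels on a full ball, Du and Tian \cite{dt18,dt20} obtained coercivity by making the kernel sufficiently singular at the origin. Lee and Du \cite{ld20} found that no singularity is needed if the ball is replaced by a half ball. Their main result \cite[Theorem 2.4]{ld20} is a two-sided bound on the symbol $\lam(\xi)$ in the plane, uniform in the radius $\delta$ and the orientation $\vec{n}$ of the half ball. Their proof of the lower bound distinguishes three ranges of $\delta|\xi|$. The low range is handled by a Taylor estimate of the imaginary part of the symbol. In the middle range the real part is estimated on a suitable piece of an annulus. In the high range the kernel is truncated and the Riemann--Lebesgue lemma is applied.

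The theory has since been extended to bounded domains and wider classes of kernels by Han and Tian \cite{ht23} and by Han, Mengesha and Tian \cite{hmt24}; see \cite{hst26} for recent work on convergence rates. The symbol bounds of \cite[Lemma 5.1]{ht23}, restated in \cite[Lemma 2.1]{hmt24}, again consist of separate estimates for small and large frequencies, with constants that depend on the kernel. A finer and more technical estimate in \cite[Lemma 2.2]{hmt24} captures the growth of the symbol for nonintegrable kernels, a question that we do not address.

In this work we show that the frequencies need not be separated. The relative error of the imaginary part of the symbol is an integral of $1-\cos(\xi\cdot s)$ against a nonnegative weight. So is the component of the real part along $-\vec{n}$. Comparing the two weights proves the theorem of Lee and Du, with a numerical constant. The choice of these two components of the symbol is taken from \cite{ld20}. The integration by parts behind the first formula is classical: it connects the integrals of Bessel and Poisson for the function $J_1$ \cite[Chapter II]{w44}. It is also a Fourier counterpart of the known fact that a radial nonlocal gradient is an average of the classical gradient \cite{bcm22,bms24}. Our contribution is the comparison of the two weights, which takes the place of the whole case analysis. None of the cited results is used in the proof.

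The paper is arranged as follows. In Section~\ref{sec:op} we recall the operator and its symbol, prove the spectral estimate, and extend it to higher dimensions. Section~\ref{sec:app} contains two brief applications of the explicit bound. We close with some remarks in Section~\ref{sec:con}.

\section{Nonlocal half-ball gradient operators}\label{sec:op}

We adopt the setting of \cite{ld20}. Let $w:(0,\infty)\to[0,\infty)$ be a measurable function that vanishes on $(1,\infty)$ and satisfies $\int_{\R^d}w(|s|)|s|\,ds=d$. For $\delta>0$ put $w_\delta(r)=\delta^{-d-1}w(r/\delta)$, so that
\begin{equation}\label{mc}
w_\delta\geq0,\qquad w_\delta(r)=0\ \text{ for } r>\delta,\qquad \int_{\R^d}w_\delta(|s|)\,|s|\,ds=d .
\end{equation}
Nothing else is assumed about the kernel. Given a unit vector $\vec{n}$, let $\Hn=\{s\in\R^d: s\cdot\vec{n}\geq0\}$. We write $\theta=s/|s|$ throughout. The nonlocal gradient of a smooth scalar function $u$ is
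\[
\Gn u(x)=2\int_{\Hn}w_\delta(|s|)\,\theta\,\bigl(u(x+s)-u(x)\bigr)\,ds ,
\]
and vector fields are treated componentwise.

\subsection{The symbol in Fourier space}

As in \cite{ld20}, we take $d=2$, except in Section~\ref{sec:hd}. For $\xi\in\R^d$ the operator $\Gn$ multiplies $e^{i\xi\cdot x}$ by
\begin{equation}\label{sym}
\lam(\xi)=2\int_{\Hn}w_\delta(|s|)\,\theta\,\bigl(e^{i\xi\cdot s}-1\bigr)\,ds\in\mathbb{C}^d .
\end{equation}
The integral converges absolutely, by \eqref{mc} and $|e^{i\xi\cdot s}-1|\leq|\xi||s|$.

Fix $\xi\neq0$ and let $\varphi$ be the polar angle of $s$ measured from $\xi$, so that $\xi\cdot s=|\xi||s|\cos\varphi$. The integral of an even function over $\R^d$ is twice its integral over $\Hn$, and $\vec{n}\cdot\theta=|\vec{n}\cdot\theta|$ on $\Hn$. Hence
\begin{align}
R&:=-\vec{n}\cdot\Re\lam(\xi)=\int_{\R^d}w_\delta(|s|)\,|\vec{n}\cdot\theta|\,\bigl(1-\cos(\xi\cdot s)\bigr)\,ds, \label{re}\\
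\Lambda&:=\frac{\xi}{|\xi|}\cdot\Im\lam(\xi)=\int_{\R^d}w_\delta(|s|)\cos\varphi\,\sin(\xi\cdot s)\,ds. \label{im}
\end{align}
By definition, both $R$ and $\Lambda$ are at most $|\lam(\xi)|$. For the classical gradient one would have $\Lambda=|\xi|$. The deviation from this value has the same form as \eqref{re}.

\begin{lmm}\label{lem}
For every $\xi\in\R^2\setminus\{0\}$,
\begin{equation}\label{id}
1-\frac{\Lambda}{|\xi|}=\int_{\R^2}w_\delta(|s|)\,|s|\sin^2\varphi\,\bigl(1-\cos(\xi\cdot s)\bigr)\,ds .
\end{equation}
\end{lmm}

\begin{proof}
Integration by parts gives
\[
\int_0^{2\pi}\cos\varphi\,\sin(t\cos\varphi)\,d\varphi=t\int_0^{2\pi}\sin^2\varphi\,\cos(t\cos\varphi)\,d\varphi .
\]
Using this in \eqref{im} on each circle $|s|=r$, with $t=|\xi|r$, we find
\[
\frac{\Lambda}{|\xi|}=\int_{\R^2}w_\delta(|s|)\,|s|\sin^2\varphi\,\cos(\xi\cdot s)\,ds .
\]
Since $\sin^2\varphi$ has mean $1/2$, \eqref{mc} gives $1=\int_{\R^2}w_\delta(|s|)\,|s|\sin^2\varphi\,ds$. Subtracting the two equalities proves \eqref{id}.
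\end{proof}

\subsection{Spectral estimates}

We come to the main result.

\begin{thrm}\label{main}
Let $d=2$. For every $\delta>0$, every unit vector $\vec{n}$ and every $\xi\in\R^2\setminus\{0\}$,
\begin{equation}\label{est}
\frac{|\xi|}{2+16\,\delta|\xi|}\leq|\lam(\xi)|\leq 2|\xi| .
\end{equation}
In particular, for $0<\delta\leq\delta_0$ and $C=1/(2+16\delta_0)$,
\begin{equation}\label{LD}
C\leq|\lam(\xi)|\leq\sqrt2\,d\,|\xi|\qquad\forall\,\xi\in\Z^2\setminus\{0\}.
\end{equation}
\end{thrm}

\begin{proof}
The upper bound follows from \eqref{sym} and \eqref{mc}:
\[
|\lam(\xi)|\leq2\int_{\Hn}w_\delta(|s|)\,|\xi||s|\,ds=2|\xi| .
\]

For the lower bound we compare \eqref{id} with \eqref{re}. Let $S$ be the set of vectors that make an angle less than $\pi/16$ with the line $\partial\Hn$. It contains one eighth of each circle centered at the origin, so $\int_S w_\delta(|s|)|s|\,ds=1/4$ by \eqref{mc}. As $\sin^2\varphi\,(1-\cos(\xi\cdot s))\leq2$, the set $S$ contributes at most $1/2$ to the integral in \eqref{id}.

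Outside $S$ we have $|\vec{n}\cdot\theta|\geq\sin(\pi/16)\geq1/8$, and so $|s|\sin^2\varphi\leq8\delta\,|\vec{n}\cdot\theta|$ whenever $|s|\leq\delta$. By \eqref{re}, the complement of $S$ contributes at most $8\delta R$. Therefore
\begin{equation}\label{key}
\frac12\leq\frac{\Lambda}{|\xi|}+8\delta R\leq\Bigl(\frac1{|\xi|}+8\delta\Bigr)|\lam(\xi)| .
\end{equation}
This is the lower bound in \eqref{est}. It gives \eqref{LD} because $|\xi|\geq1$ on $\Z^2\setminus\{0\}$.
\end{proof}

Statement \eqref{LD} is the theorem of Lee and Du, whose proof is now complete. For $\delta\leq1$, the constant $C=1/18$ serves for all kernels. The bound by a multiple of $\min\{|\xi|,1/\delta\}$, which is used in the convergence analysis of \cite{ld20}, is contained in \eqref{est}. Its order cannot be improved in general, since \eqref{sym} gives $|\lam(\xi)|\leq2\delta^{-1}\int_{\R^2}w(|s|)\,ds$ for integrable kernels. For the same reason, $\delta$ has to stay bounded in \eqref{LD}.

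\subsection{Higher dimensions}\label{sec:hd}

Only the numerical factors change when $d\geq3$. Let $\varepsilon_d>0$ be the number for which the band $\{|\vec{n}\cdot\theta|<\varepsilon_d\}$ has one eighth of the area of the unit sphere. It depends only on $d$, and $\varepsilon_3=1/8$.

\begin{prpstn}\label{high}
Let $d\geq3$. For every $\delta>0$, every unit vector $\vec{n}$ and every $\xi\in\R^d\setminus\{0\}$,
\[
\frac{|\xi|}{2+2\delta|\xi|/\varepsilon_d}\leq|\lam(\xi)|\leq d\,|\xi| .
\]
\end{prpstn}

\begin{proof}
The upper bound is obtained as before. Formulas \eqref{re} and \eqref{im} hold with $\varphi\in[0,\pi]$ the angle between $s$ and $\xi$. Polar coordinates now carry the weight $\sin^{d-2}\varphi$, and the integration by parts reads
\[
\int_0^{\pi}\cos\varphi\,\sin(t\cos\varphi)\sin^{d-2}\varphi\,d\varphi=\frac{t}{d-1}\int_0^{\pi}\cos(t\cos\varphi)\sin^{d}\varphi\,d\varphi .
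\]
The mean of $\sin^2\varphi$ over the sphere is $(d-1)/d$, so \eqref{mc} leads to
\[
1-\frac{\Lambda}{|\xi|}=\frac1{d-1}\int_{\R^d}w_\delta(|s|)\,|s|\sin^2\varphi\,\bigl(1-\cos(\xi\cdot s)\bigr)\,ds .
\]
The set where $|\vec{n}\cdot\theta|<\varepsilon_d$ contributes at most $\frac{2}{d-1}\cdot\frac d8\leq\frac12$ to the right side. Its complement contributes at most $\delta R/\varepsilon_d$. Thus \eqref{key} holds with $1/\varepsilon_d$ in place of $8$.
\end{proof}

\section{Applications of the spectral estimates}\label{sec:app}

We return to $d=2$ and show how \eqref{est} makes two known consequences of coercivity uniform in the kernel. Periodic functions are defined on the cell $\Omega=(-\pi,\pi)^2$.

\subsection{Nonlocal Poincar\'e inequalities}

If $u$ is smooth and periodic with zero mean, then Theorem~\ref{main} and Parseval's identity give
\[
\|u\|_{L^2(\Omega)}\leq(2+16\delta)\,\|\Gn u\|_{L^2(\Omega)} .
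\]
This is the coercivity of the nonlocal Dirichlet energy established in \cite{ld20}. For functions that vanish outside a bounded domain, a Poincar\'e inequality is proved in \cite{ht23}, and versions that are uniform along sequences of kernels are derived from compactness in \cite{hmt24}. For kernels satisfying \eqref{mc}, an explicit constant follows from \eqref{est} by the Fourier splitting familiar from Nash's inequality \cite{n58}.

\begin{prpstn}
Let $D\subset\R^2$ be a nonempty open set of finite area $|D|$. Then
\[
\|u\|_{L^2(\R^2)}\leq\bigl(2|D|^{1/2}+32\delta\bigr)\|\Gn u\|_{L^2(\R^2)}\qquad\forall\,u\in C_c^\infty(D).
\]
\end{prpstn}

\begin{proof}
Let $\widehat u(\xi)=\frac1{2\pi}\int_{\R^2}u(x)e^{-i\xi\cdot x}dx$ and $\rho=(3\pi/|D|)^{1/2}$. By the Cauchy--Schwarz inequality, $|\widehat u|^2\leq|D|\,\|u\|_{L^2}^2/(4\pi^2)$. The disc $|\xi|<\rho$ therefore carries at most three quarters of $\|\widehat u\|_{L^2}^2=\|u\|_{L^2}^2$. Outside this disc, $1/|\lam(\xi)|\leq2/\rho+16\delta$ by \eqref{est}. Since the Fourier transform of $\Gn u$ is $\lam\widehat u$, we obtain
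\[
\frac14\|u\|_{L^2}^2\leq\int_{|\xi|\geq\rho}|\widehat u|^2\,d\xi\leq\Bigl(\frac2\rho+16\delta\Bigr)^2\|\Gn u\|_{L^2}^2 .
\]
It remains to note that $2/\rho\leq|D|^{1/2}$.
\end{proof}

\subsection{Nonlocal Stokes equation}

Let $\Dn$ be the negative adjoint of $\Gn$, whose symbol is $-\overline{\lam(\xi)}^{\,T}$. The nonlocal Stokes system of \cite{ld20} is
\begin{equation}\label{stokes}
-\Dn\Gn u_\delta+\Gn p_\delta=f,\qquad \Dn u_\delta=0\qquad\text{in }\Omega .
\end{equation}
All functions are periodic with zero mean, and the equations are understood in terms of Fourier coefficients. Let $(u,p)$ be the periodic zero mean solution of $-\Delta u+\nabla p=f$, $\nabla\cdot u=0$. First order convergence for a fixed kernel is shown in \cite{ld20}. We follow the reduction to symbols used there, after which \eqref{est} again removes the need for cases.

\begin{prpstn}
Let $0<\delta\leq1$ and let $f\in L^2(\Omega;\R^2)$ have zero mean. Then \eqref{stokes} has a unique solution, and
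\[
\|u_\delta-u\|_{L^2(\Omega)}+\|p_\delta-p\|_{L^2(\Omega)}\leq C\delta\|f\|_{L^2(\Omega)}
\]
with an absolute constant $C$.
\end{prpstn}

\begin{proof}
Fix $\xi\in\Z^2\setminus\{0\}$ and put $\lambda=\lam(\xi)$, $a=\lambda/|\lambda|^2$ and $b=i\xi/|\xi|^2$. Then $|b|\leq1$, and $|a|\leq18$ by Theorem~\ref{main}. The system reads $|\lambda|^2\widehat{u}_\delta+\lambda\widehat{p}_\delta=\widehat f$, $\overline{\lambda}^{\,T}\widehat{u}_\delta=0$, and its only solution is
\[
\widehat{p}_\delta=\overline a^{\,T}\widehat f,\qquad \widehat{u}_\delta=\bigl(|a|^2I-a\,\overline a^{\,T}\bigr)\widehat f .
\]
The same formulas with $b$ in place of $a$ give $\widehat p$ and $\widehat u$. Hence
\[
|\widehat{u}_\delta-\widehat u|+|\widehat{p}_\delta-\widehat p|\leq\bigl(1+2|a|+2|b|\bigr)\,|a-b|\,|\widehat f|\leq39\,|a-b|\,|\widehat f| .
\]
By symmetry and \eqref{mc}, $\xi=2\int_{\Hn}w_\delta(|s|)\,\theta\,(\xi\cdot s)\,ds$. The inequality $|e^{it}-1-it|\leq\min\{t^2/2,\,2|t|\}$ then gives $|\lambda-i\xi|\leq|\xi|\min\{\delta|\xi|,4\}$. Together with \eqref{est}, this yields
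\[
|a-b|=\frac{|\lambda-i\xi|}{|\lambda|\,|\xi|}\leq\min\{\delta|\xi|,4\}\Bigl(\frac2{|\xi|}+16\delta\Bigr)\leq66\,\delta ,
\]
where the equality is checked by squaring both sides. Parseval's identity finishes the proof.
\end{proof}

\section{Conclusion}\label{sec:con}

The coercivity of the half-ball gradient comes down to the inequality $\Lambda/|\xi|+8\delta R\geq1/2$. It says that at any frequency where the imaginary part of the symbol is small compared with $|\xi|$, the real part is at least of order $1/\delta$. The imaginary part is the contribution of the full-ball gradient, so the real part supplies stability at exactly the frequencies where that operator loses it.

The argument works on each circle $|s|=r$ separately, which is why the radial profile of the kernel plays no role. This feature requires $d\geq2$. For $d=1$ and $\delta=1$, a kernel supported in $[1-\eta,1]$ has $|\lambda_1^{\vec{n}}(2\pi)|\leq2\pi\eta/(1-\eta)$, so no positive lower bound can hold for all kernels. We have made no attempt to optimize the constants in \eqref{est}.

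\end{document}
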